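\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Periodic Partitions Optimizing Nonlocal Perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cesaroni, Fragal\`a and Novaga \cite{cfn} proposed that regular hexagons minimize the nonlocal perimeter
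$$
\int_{E}\int_{\R^{2}\setminus E}K(x-y)\,dy\,dx
$$
among periodic tilings of the plane by cells $E$ of unit area. They proved this for tilings by translates of a convex polygon. We prove it for arbitrary measurable cells and any number of cells per period, whenever the radial kernel $K$ has a nondegenerate peak at the origin and is wide enough compared to a cell. For example, the honeycomb maximizes heat content for all times larger than an absolute constant. For wide smooth decreasing kernels we also solve the Kelvin problem for lattice tilings of $\R^{3}$. The optimal lattice is body-centered cubic and the optimal cell is unique. For the heat kernel, this cell has six flat faces and eight curved ones.
\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

The honeycomb theorem of Hales \cite{hales} says that regular hexagons divide the plane into unit areas with the least perimeter. The nonlocal honeycomb problem is the same question for the functional
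\begin{equation}\label{per}
\Per_{K}(E):=\int_{E}\int_{\R^{d}\setminus E}K(x-y)\,dy\,dx,\qquad E\subseteq\R^{d},
\end{equation}
where $K\geq0$ is a radial kernel. We write $|E|$ for Lebesgue measure, and we identify sets that differ by a null set. Throughout, $H$ is a regular hexagon of area $1$, and a \emph{honeycomb} is an edge-to-edge tiling by congruent copies of $H$.

\begin{definition}
Let $G\subseteq\R^{d}$ be a lattice. A countable family $\{E_{i}\}$ of measurable sets of positive measure is a \textbf{periodic partition} if the sets $E_{i}+g$, $g\in G$, partition $\R^{d}$. The covolume of $G$ is then $A:=\sum_{i}|E_{i}|$. If the family has one member, we call it a \textbf{lattice tiling}.
\end{definition}

The following statement is put forward in \cite[Sections 1 and 5]{cfn} for periodic tilings with equal cells. We allow the cells to have different shapes, as Hales does.

\begin{conj}[\textbf{Nonlocal Honeycomb Conjecture}]\label{NHC}
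Let $K\geq0$ be radial and nonincreasing. If $\{E_{i}\}$ is a periodic partition of $\R^{2}$ with $|E_{i}|=1$ for all $i$, then
\begin{equation}\label{goal}
\sum_{i}\Per_{K}(E_{i})\geq A\cdot\Per_{K}(H).
\end{equation}
\end{conj}

The closest earlier result is \cite[Theorem 5.2]{cfn}, which proves \eqref{goal} for lattice tilings by a \emph{convex} polygon, using Steiner symmetrization. See also \cite{cfn2}. Convexity is likewise assumed in the honeycomb theorems of \cite{bfvv,li} for other shape functionals. Optimal cells need not be convex in problems of this kind, as Theorem \ref{thmkelvin} below illustrates. There is a second difficulty even for convex cells. Bogosel, Bucur and Fragal\`a \cite{bbf} found kernels for which $H$ does not minimize $\Per_{K}$ among hexagons of area $1$.

\begin{definition}
An integrable radial function $K\colon\R^{2}\to[0,\infty)$ has a \textbf{nondegenerate peak} if there exists $\kappa>0$ such that
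$$
K(x)=K(0)-\frac{\kappa}{2}|x|^{2}+o(|x|^{2})\quad\text{as }x\to0,
\qquad\text{and}\qquad \sup_{|x|\geq r}K(x)<K(0)\quad\forall\,r>0.
$$
\end{definition}

Examples are $e^{-|x|^{2}}$, $(1-|x|^{2})_{+}$, and $(1+|x|^{2})^{-q}$ with $q>1$. No monotonicity or further regularity is required. Let $K_{\lambda}(x):=K(\lambda x)$. Studying cells of area $1$ with the kernel $K_{\lambda}$ is the same as studying cells of area $\lambda^{2}$ with the kernel $K$. Let $\alpha(E)$ be the infimum of $|E\sd H'|$ over all congruent copies $H'$ of $H$.

\begin{theorem}[\textbf{Main Theorem}]\label{thmmain}
Let $K$ have a nondegenerate peak. There exists $\lambda_{0}=\lambda_{0}(K)>0$ such that Conjecture \ref{NHC} holds for $K_{\lambda}$ whenever $0<\lambda<\lambda_{0}$. In fact, for an absolute constant $c>0$, every periodic partition of $\R^{2}$ with $|E_{i}|\leq1$ for all $i$ satisfies
\begin{equation}\label{stable}
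\sum_{i}\Per_{K_{\lambda}}(E_{i})\geq A\cdot\Per_{K_{\lambda}}(H)+c\,\kappa\lambda^{2}\sum_{i}|E_{i}|\,\alpha(E_{i})^{2}.
\end{equation}
Equality holds in \eqref{goal} for $K_{\lambda}$ exactly when the sets $E_{i}+g$ form a honeycomb.
\end{theorem}

The cells may be disconnected or unbounded, and $\lambda_{0}$ does not depend on the lattice or on the number of cells. We do not prove Conjecture \ref{NHC} for narrow kernels or for singular ones. These cases are discussed in Section \ref{secopen}.

\subsection{Noise Stability and Heat Content}

Let $p_{t}(x):=e^{-|x|^{2}/4t}/(4\pi t)$. Pick a uniformly random point in one period of the partition, and add to it a Gaussian vector with density $p_{t}$. The probability that the point stays in its cell is
$$
\frac1A\sum_{i}\int_{E_{i}}\int_{E_{i}}p_{t}(x-y)\,dy\,dx=1-\frac1A\sum_{i}\Per_{p_{t}}(E_{i}).
$$
This average heat content is the analogue for Lebesgue measure of the Gaussian noise stability studied in \cite{heilman}. By Theorem \ref{thmmain}, there is an absolute constant $t_{0}$ such that the honeycomb is the unique most stable periodic partition into cells of area at most $1$, for every $t>t_{0}$. Periodicity can be dropped from the inequality.

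\begin{cor}\label{corplane}
Let $K,\lambda$ be as in Theorem \ref{thmmain}. Let $\{E_{i}\}$ be any countable measurable partition of $\R^{2}$ with $|E_{i}|\leq1$ for all $i$, and let $\Omega_{r}:=[-r,r]^{2}$. Then
$$
\liminf_{r\to\infty}\frac{1}{|\Omega_{r}|}\sum_{i}\int_{E_{i}\cap\Omega_{r}}\int_{\R^{2}\setminus E_{i}}K_{\lambda}(x-y)\,dy\,dx\geq\Per_{K_{\lambda}}(H).
$$
\end{cor}

The proof also applies to an interval of power kernels.

\begin{cor}\label{corpower}
There exists $\epsilon_{1}>0$ such that, if $|p-2|<\epsilon_{1}$, the honeycomb uniquely minimizes $A^{-1}\sum_{i}\int_{E_{i}}\int_{E_{i}}|x-y|^{p}\,dy\,dx$ among periodic partitions of $\R^{2}$ into cells of area $1$.
\end{cor}

\subsection{The Kelvin Problem}

Kelvin \cite{kelvin} suggested that the least-area partition of $\R^{3}$ into equal volumes is a tiling along the body-centered cubic lattice. His cell is a truncated octahedron whose hexagonal faces are slightly bent. Weaire and Phelan \cite{wp} found a better partition, but theirs is not a lattice tiling. Lattice tilings minimizing \eqref{per} exist in every dimension by \cite{cfn}, where the description of their shape is left open. Define
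$$
G_{0}:=4\Z^{3}\cup\big((2,2,2)+4\Z^{3}\big),\qquad P:=\{x\in\R^{3}\colon \|x\|_{\infty}\leq2,\ \|x\|_{1}\leq3\}.
$$
So $G_{0}$ is body-centered cubic, its Voronoi cell is the truncated octahedron $P$, and $|P|=32$. Prescribing this particular volume is only a choice of scale.

\begin{theorem}\label{thmkelvin}
Let $K(x)=k(|x|^{2})$ be integrable on $\R^{3}$, where $k\in C^{2}([0,\infty))$ is positive and strictly decreasing, and $k'(0)<0$. For all sufficiently small $\lambda>0$, exactly one lattice tiling of $\R^{3}$ with cell volume $32$ minimizes $\Per_{K_{\lambda}}$, up to isometries. Its lattice is $G_{0}$. Its cell has the $48$ symmetries of the cube, and it has fourteen faces, close to those of $P$. The six faces corresponding to squares are flat. If $K(x)=e^{-|x|^{2}}$, the other eight are not flat.
\end{theorem}

\subsection{A Synopsis of the Main Theorem}

Our strategy is the one Heilman \cite{heilman} used for three sets in Gaussian space at small correlation. When the noise is very large, the objective reduces to a functional of low-order moments whose optimizer is known. In \cite{heilman} that optimizer comes from Khot and Naor \cite{kn}. A stability estimate places the true optimizer near it. The first variation then feeds this closeness back into itself, and the error is forced to vanish.

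For a wide kernel, the limiting functional is $\int_{E}\int_{E}|x-y|^{2}$. This was pointed out for the heat content of a polygon in \cite{bbf}. The corresponding partition problem is solved by the moment theorem of L.~Fejes T\'oth \cite{lft,gruber}, and stability versions appear in \cite{gft,bpt}. In Section \ref{secquad} we prove the version that we need. It bounds the excess energy from below by a deficit $\cD$, which counts defective cells and is quadratic in the distortion of the other cells.

One new difficulty is that the number of cells is unbounded. A partition with small average excess can still contain defects, so we cannot place the whole partition near a honeycomb and then iterate. We therefore express the feedback as a single inequality, Lemma \ref{lemmain}: changing the kernel by $\epsilon$ changes the excess by at most $C\epsilon\cD$. For a single cell this is false, since the change is linear in the distortion. However, the linear terms cancel in the sum. Moving vertices contributes a multiple of the change in area (Section \ref{secvar}), and the total area is fixed. Bending a side contributes opposite amounts to the two cells sharing it, because these cells are nearly mirror images (Section \ref{secpert}). The area terms in Hales' hexagonal inequality \cite{hales} cancel in a similar way.

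In $\R^{3}$ the hexagonal faces are not mirrors, and the optimal cell has no explicit formula. In Section \ref{seckelvin} we run the feedback on the difference of two optimizers. This proves uniqueness, and uniqueness forces symmetry.

\subsection{Preliminaries}

In Sections \ref{secquad} through \ref{secmain}, the letters $c,C$ and the $O(\cdot)$ notation refer to positive absolute constants. We write $B(x,r)$ for an open ball. The side length of $H$ is $s:=(4/27)^{1/4}=0.620\ldots$.

\begin{definition}
Let $0<\epsilon\leq1$. A measurable radial function $W\colon\R^{2}\to[0,\infty)$ is \textbf{$\epsilon$-quadratic} if
$$
\big|W(x)-|x|^{2}/2\big|\leq\epsilon\quad\text{for }|x|\leq40,\qquad\text{and}\qquad W(x)\geq50\quad\text{for }|x|>40.
$$
\end{definition}

Fix such a $W$, and let $\phi(x):=(W(x)-|x|^{2}/2)1_{\{|x|\leq40\}}$, so that $|\phi|\leq\epsilon$. For $|E|\leq1$, define
$$
\cF(E):=\int_{E}\int_{E}W(x-y)\,dy\,dx+100|E|(1-|E|),\qquad \cR(E):=\int_{E}\int_{E}\phi(x-y)\,dy\,dx.
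$$
For a bounded set $F$ with barycenter $z$, let $I(F):=\int_{F}|x-z|^{2}dx$. If $F$ has diameter at most $40$, then
\begin{equation}\label{split}
\int_{F}\int_{F}W(x-y)\,dy\,dx=|F|\,I(F)+\cR(F).
\end{equation}
In particular $\cF(H)=M+\cR(H)$, where $M:=I(H)=5/(18\sqrt3)<1/6$.

Let $Z\subseteq\R^{2}$ be a nonempty finite union of cosets of a lattice $G$. We call its points \emph{sites}. The Voronoi cell $V_{z}$ of a site $z$ is a convex polygon, say with $n_{z}$ sides. The set $V_{a}\cap V_{b}$ is the intersection of either cell with the perpendicular bisector of $a$ and $b$. So it is empty, a common vertex, or a common side. In the last case we call $a$ and $b$ \emph{neighbors}. The sum of all angles in a period is $\pi\sum_{z\in Z/G}(n_{z}-2)$. It also equals $2\pi$ times the number of vertices in a period, and at least three cells meet at each vertex. Therefore
\begin{equation}\label{euler}
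\sum_{z\in Z/G}(n_{z}-6)\leq0.
\end{equation}

\section{The Quadratic Kernel}\label{secquad}

We begin with a single polygon. The decomposition into triangles is classical \cite{lft,gruber}, and we keep track of its remainder. Define
$$
f(\omega):=\frac{3\sin\omega}{2+\cos\omega},\qquad\text{so that}\qquad f''(\omega)=-\frac{6\sin\omega\,(1-\cos\omega)}{(2+\cos\omega)^{3}}<0\quad\text{on }(0,\pi).
$$
Let $\ell$ be the tangent line of $f$ at $\pi/3$. Then $\ell(\omega)-f(\omega)\geq c(\omega-\pi/3)^{2}$ on $[0,\pi]$. Since $f(0)=0$, the number $\beta:=M^{2}\ell(0)$ is positive. Note also that $6Mf(\pi/3)=1$.

\begin{lemma}\label{lempoly}
Let $V$ be a convex polygon with $n$ sides, and let $z$ be an interior point. Define $\Delta=\Delta(V,z)$ by
\begin{equation}\label{delta}
\int_{V}|x-z|^{2}dx=2M|V|-M-\beta(n-6)+\Delta.
\end{equation}
Then $\Delta\geq0$. There are absolute constants $\Delta_{1},C_{1}>0$ such that, if $\Delta\leq\Delta_{1}$, then $n=6$, and the vertices of $V$ are within $C_{1}\sqrt{\Delta}$ of the corresponding vertices of a congruent copy of $H$ centered at $z$.
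\end{lemma}
\begin{proof}
Join $z$ to the vertices, which lie at distances $r_{1},\ldots,r_{n}$, with $r_{n+1}:=r_{1}$. The $j^{th}$ triangle has angle $\omega_{j}\in(0,\pi)$ at $z$ and area $S_{j}=\frac12r_{j}r_{j+1}\sin\omega_{j}$. The integral of $|x-z|^{2}$ over it is
$$
\frac{S_{j}}{6}\big(r_{j}^{2}+r_{j+1}^{2}+r_{j}r_{j+1}\cos\omega_{j}\big)=\frac{S_{j}}{6}(r_{j}-r_{j+1})^{2}+\frac{S_{j}^{2}}{f(\omega_{j})}.
$$
Since $\ell$ is affine and $\sum_{j}\omega_{j}=2\pi$, we have $M^{2}\sum_{j}\ell(\omega_{j})=M+\beta(n-6)$. Completing the square in $S_{j}$ gives
$$
\Delta=\sum_{j=1}^{n}\bigg[\frac{S_{j}}{6}(r_{j}-r_{j+1})^{2}+\frac{(S_{j}-Mf(\omega_{j}))^{2}}{f(\omega_{j})}+M^{2}\big(\ell(\omega_{j})-f(\omega_{j})\big)\bigg].
$$
Each of the three terms is nonnegative. Now let $\Delta$ be small. The third term gives $\omega_{j}=\pi/3+O(\sqrt\Delta)$ for every $j$, which forces $n=6$. The second term then gives $S_{j}=1/6+O(\sqrt\Delta)$, and the first gives $r_{j}-r_{j+1}=O(\sqrt\Delta)$. Finally $r_{j}r_{j+1}=2S_{j}/\sin\omega_{j}=s^{2}+O(\sqrt\Delta)$, so $r_{j}=s+O(\sqrt\Delta)$.
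\end{proof}

Since $W$ may be bounded, the distant parts of a cell are not controlled by its second moment. We remove them, and charge a fixed price per unit of removed area. Call a set $E$ \emph{diffuse} if $\cF(E)\geq6|E|$.

\begin{lemma}\label{lemcore}
Suppose $0<|E|\leq1$ and $E$ is not diffuse. Then there is a set $F\subseteq E$ of diameter at most $40$ such that $|F|\geq4/5$ and
$$
\cF(E)\geq I(F)+\cR(F)+2(1-|F|)+6|E\setminus F|.
$$
\end{lemma}
\begin{proof}
From $\cF(E)<6|E|$ we get $|E|>0.94$, and a point $x_{0}$ with $\int_{E}W(x_{0}-y)dy<6$. Since $W\geq49$ outside $B(0,10)$, we have $|E\setminus B(x_{0},10)|<6/49$. So $|E\cap B(x_{0},10)|\geq4/5$. Let $F:=E\cap B(x_{0},20)$. Points of $E\setminus F$ are at distance at least $10$ from $B(x_{0},10)$. By \eqref{split},
\begin{align*}
\cF(E)&\geq|F|\,I(F)+\cR(F)+2\cdot\tfrac45\cdot49\,|E\setminus F|+50(1-|E|)\\
&\geq|F|\,I(F)+\cR(F)+50(1-|F|).
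\end{align*}
In particular $|F|\,I(F)<7$, so $I(F)<9$ and $|F|\,I(F)\geq I(F)-9(1-|F|)$. Since $|E\setminus F|\leq1-|F|$, the claim follows.
\end{proof}

From now until the end of Section \ref{secmainlemma}, fix a periodic partition $\{E_{i}\}$ with $|E_{i}|\leq1$. Passing to a sublattice multiplies both sides of each inequality that we want by the same index. So we may assume that $G$ has no nonzero vector shorter than $2$. Let $\T:=\R^{2}/G$. Sums, counts and areas of periodic objects are always taken over one period.

Lemma \ref{lemcore} assigns a subset to each $E_{i}$ that is not diffuse. We call these subsets $F_{1},\ldots,F_{N}$ and their $G$-translates the \emph{cores}. Let $U$ be the set of points lying in no core, and let $m:=\sum_{i=1}^{N}(1-|F_{i}|)$. Then
\begin{equation}\label{count}
A=N-m+|U|,
\end{equation}
and by Lemma \ref{lemcore} and the definition of a diffuse set,
\begin{equation}\label{coresum}
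\sum_{i}\cF(E_{i})\geq\sum_{i=1}^{N}\big(I(F_{i})+\cR(F_{i})\big)+2m+6|U|.
\end{equation}

We next choose a set of sites $Z$. Start with the barycenters of the cores, and let $N_{0}\leq N$ be the number of distinct ones. As long as some point is at distance at least $2$ from all sites chosen so far, add its $G$-orbit to $Z$, and call these new sites \emph{auxiliary}. An auxiliary site is at distance at least $2$ from every other site. So the process stops, after adding $N_{1}$ orbits, say. In the end $\dist(x,Z)<2$ for all $x$, so $|V_{z}|\leq4\pi$ for all $z\in Z$. Let $\Delta_{z}:=\Delta(V_{z},z)$, and define the periodic function
$$
e(x):=\begin{cases}
|x-a|^{2}-\dist(x,Z)^{2}&\text{if $x$ lies in a core with barycenter $a$,}\\
6-\dist(x,Z)^{2}&\text{if }x\in U.
\end{cases}
$$
Then $e\geq0$. Let $X:=\int_{\T}e(x)dx$, and define the \textbf{deficit}
$$
\cD:=X+m+(N-N_{0})+\sum_{z}\Delta_{z}.
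$$

\begin{lemma}\label{lemquad}
We have $|U|\leq X$, $N_{1}\leq X$, and
$$
\sum_{i=1}^{N}I(F_{i})+2m+6|U|\geq MA+M\cD.
$$
\end{lemma}
\begin{proof}
Since $e\geq2$ on $U$, we have $|U|\leq X$. Let $z$ be auxiliary and let $x\in B(z,1/2)$. Either $x\in U$, or $e(x)\geq(3/2)^{2}-(1/2)^{2}$. So $e\geq2$ on these disjoint discs, and $X\geq\pi N_{1}/2\geq N_{1}$.

By the definition of $e$, and then by \eqref{delta} and \eqref{euler},
$$
\sum_{i=1}^{N}I(F_{i})+6|U|=X+\sum_{z}\int_{V_{z}}|x-z|^{2}dx\geq X+2MA-M(N_{0}+N_{1})+\sum_{z}\Delta_{z}.
$$
By \eqref{count}, $N_{0}\leq A+m-(N-N_{0})$. So the right side is at least
$$
MA+(1-M)X-Mm+M(N-N_{0})+\sum_{z}\Delta_{z}.
$$
Add $2m$ and use $M<1/6$.
\end{proof}

\section{The First Variation}\label{secvar}

For a congruent copy $H'$ of $H$, define the potential
$$
v_{H'}(x):=\int_{H'}\phi(x-y)\,dy.
$$
It gives the first variation of $\cR$ at $H'$. Indeed, $\cR(H')=\cR(H)$ since $\phi$ is radial, and expanding $1_{F}=1_{H'}+(1_{F}-1_{H'})$ shows that
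\begin{equation}\label{expand}
\Big|\cR(F)-\cR(H)-2\int(1_{F}-1_{H'})\,v_{H'}\Big|\leq\epsilon\,|F\sd H'|^{2}.
\end{equation}
Although $\phi$ is only bounded, its potential is Lipschitz:
\begin{equation}\label{lip}
|v_{H'}|\leq\epsilon,\qquad|v_{H'}(x)-v_{H'}(x')|\leq\epsilon\,|H'\sd(H'+x-x')|\leq C\epsilon|x-x'|.
\end{equation}
Also, $v_{H'}$ has all the symmetries of $H'$. Let $\mu$ be its average over a side of $H'$. This number does not depend on the side or on $H'$, and $|\mu|\leq\epsilon$.

\begin{lemma}[\textbf{First Variation}]\label{lemvar}
Let $V$ be a hexagon whose vertices are within $\delta$ of the corresponding vertices of $H'$, where $\delta$ is less than a small absolute constant. Then
$$
\Big|\int(1_{V}-1_{H'})\,v_{H'}-\mu(|V|-1)\Big|\leq C\epsilon\delta^{2}.
$$
\end{lemma}
\begin{proof}
Let $q_{1},\ldots,q_{6}$ be the vertices of $H'$ in counterclockwise order, and let $q_{j}+\xi_{j}$ be those of $V$. For $\theta\in[0,1]$, let $V^{\theta}$ be the convex hexagon with vertices $q_{j}^{\theta}:=q_{j}+\theta\xi_{j}$. Put $h:=v_{H'}-\mu$. We must bound $\int_{V^{1}}h-\int_{V^{0}}h$. Differentiating the moving boundary,
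$$
\frac{d}{d\theta}\int_{V^{\theta}}h=\sum_{j=1}^{6}\int_{0}^{1}h\big((1-\tau)q_{j}^{\theta}+\tau q_{j+1}^{\theta}\big)\det\big((1-\tau)\xi_{j}+\tau\xi_{j+1},\ q_{j+1}^{\theta}-q_{j}^{\theta}\big)\,d\tau.
$$
On each side of $H'$, the function $h$ has mean zero and is symmetric about the midpoint. So it is orthogonal to affine functions of $\tau$, and the derivative vanishes at $\theta=0$. By \eqref{lip}, each integrand differs from its value at $\theta=0$ by $O(\epsilon\delta^{2})$. Integrate over $\theta$.
\end{proof}

\section{Perturbative Estimates}\label{secpert}

Let $\Delta_{0}\leq\Delta_{1}$ be a positive absolute constant, small enough for Lemmas \ref{lemvar} and \ref{lemgeom} to apply below. A site $z$ is \textbf{good} if $\Delta_{z}\leq\Delta_{0}$ and $z$ is the barycenter of exactly one core. Otherwise it is \textbf{bad}. A core is good or bad according to its barycenter.

For a good site $z$, let $F_{z}$ be its core and let $\delta_{z}:=C_{1}\sqrt{\Delta_{z}}$. Let $H_{z}$ be the hexagon from Lemma \ref{lempoly}, chosen periodically in $z$, and let $v_{z}:=v_{H_{z}}$.

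\begin{lemma}\label{lemgeom}
Let $a\neq b$ be good sites.
\begin{itemize}
\item[(i)] We have $|V_{a}|\leq4/3$ and $V_{a}\subseteq B(a,1.1s)$. Every other site, good or bad, is at distance at least $1$ from $a$.
\item[(ii)] If $a$ and $b$ are neighbors and $\sigma$ is the reflection exchanging them, then $|\sigma H_{a}\sd H_{b}|\leq C(\delta_{a}+\delta_{b})$.
\item[(iii)] If $a$ and $b$ are not neighbors, then $|a-b|\geq5s/2$.
\end{itemize}
\end{lemma}
\begin{proof}
The cell $V_{a}$ is close to $H_{a}$, and the inradius of $H_{a}$ is $\sqrt3s/2>0.53$. So $V_{a}\supseteq B(a,1/2)$, and (i) follows.

For (ii), let $q$ be an endpoint of the common side of $V_{a}$ and $V_{b}$, so that $\sigma q=q$. Both $\sigma H_{a}$ and $H_{b}$ are centered at $b$. They have vertices within $\delta_{a}$ and $\delta_{b}$ of $q$, respectively. So they differ by a rotation through an angle $O(\delta_{a}+\delta_{b})$.

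For (iii), suppose $r:=|a-b|<5s/2$. By (i), $r\geq1$. The six neighbors of $a$ are its reflections in the sides of $V_{a}$. Up to errors $O(\sqrt{\Delta_{0}})$, they are equally spaced on the circle of radius $\sqrt3s$ about $a$. So some neighbor $a'$ makes an angle of at most $\pi/6+O(\sqrt{\Delta_{0}})$ with $b$, as seen from $a$. Then
$$
|a'-b|^{2}\leq r^{2}+3s^{2}-3rs+O(\sqrt{\Delta_{0}})\leq\tfrac74s^{2}+O(\sqrt{\Delta_{0}})<1.
$$
Since $a'\neq b$, this contradicts (i) at the site $b$.
\end{proof}

The next estimate says that the deficit is quadratic in the distortion of the good cores.

\begin{lemma}\label{lemsym}
We have $\displaystyle\sum_{z\ \mathrm{good}}\big(\delta_{z}^{2}+|F_{z}\sd V_{z}|^{2}+|F_{z}\sd H_{z}|^{2}\big)\leq C\cD$.
\end{lemma}
\begin{proof}
Let $z$ be good and let $X_{z}:=\int_{F_{z}}e$. Let $0<\tau\leq1$, and suppose $x\in F_{z}$ satisfies $e(x)\leq\tau$. For each neighbor $z'$ of $z$ we have $|x-z|^{2}-|x-z'|^{2}\leq\tau$ and $|z'-z|\geq1$, so
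$$
2\langle x-z,z'-z\rangle\leq(1+\tau)|z'-z|^{2}.
$$
That is, $x\in z+(1+\tau)(V_{z}-z)$. The area of this dilate exceeds $|V_{z}|$ by at most $4\tau$. By Markov's inequality, $|F_{z}\setminus V_{z}|\leq4\tau+X_{z}/\tau$. Choosing $\tau=|F_{z}\setminus V_{z}|/8$ gives $|F_{z}\setminus V_{z}|^{2}\leq16X_{z}$. Moreover, $|V_{z}\sd H_{z}|\leq C\delta_{z}$, and hence
$$
|V_{z}\setminus F_{z}|=|V_{z}|-|F_{z}|+|F_{z}\setminus V_{z}|\leq C\delta_{z}+(1-|F_{z}|)+|F_{z}\setminus V_{z}|.
$$
So the summand for $z$ is at most $C(X_{z}+(1-|F_{z}|)+\Delta_{z})$. Sum over $z$.
\end{proof}

Finally, two cells that compete for a point have nearly the same potential there.

\begin{lemma}\label{lemmirror}
Let $a\neq b$ be good sites and let $x\in F_{a}\cap V_{b}$. Then
$$
|v_{a}(x)-v_{b}(x)|\leq C\epsilon\,\big(e(x)+\delta_{a}+\delta_{b}\big).
$$
\end{lemma}
\begin{proof}
Here $e(x)=|x-a|^{2}-|x-b|^{2}$. If $a$ and $b$ are not neighbors, Lemma \ref{lemgeom} gives $|x-b|\leq1.1s$ and $|x-a|\geq1.4s$. So $e(x)\geq c$, and the bound $|v_{a}|,|v_{b}|\leq\epsilon$ suffices.

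Now let $a$ and $b$ be neighbors, exchanged by the reflection $\sigma$. Then $|x-\sigma x|=e(x)/|a-b|\leq e(x)$. Since $\phi$ is radial, $v_{a}(x)=v_{\sigma H_{a}}(\sigma x)$. By \eqref{lip},
$$
|v_{a}(x)-v_{b}(x)|\leq\epsilon\,|\sigma H_{a}\sd H_{b}|+C\epsilon\,|x-\sigma x|,
$$
and we conclude by Lemma \ref{lemgeom}(ii).
\end{proof}

\section{The Main Lemma}\label{secmainlemma}

We can now show that the perturbation $\cR$ recovers only a small fraction of the deficit. The constant below does not depend on the number of cells.

\begin{lemma}\label{lemmain}
We have $\displaystyle\Big|\sum_{i=1}^{N}\cR(F_{i})-A\cdot\cR(H)\Big|\leq C\epsilon\cD$.
\end{lemma}
\begin{proof}
\step{Step 1. Discarding the bad sites.}
A bad site is auxiliary, or is the barycenter of several cores, or satisfies $\Delta_{z}>\Delta_{0}$. By Lemma \ref{lemquad}, the number of bad sites is at most $X+(N-N_{0})+\sum_{z}\Delta_{z}/\Delta_{0}$. The number of bad cores exceeds the number of bad sites by at most $N-N_{0}$. Let $N_{*}$ be the number of good sites. Using also \eqref{count},
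\begin{equation}\label{bad}
\#\{\text{bad sites}\}+\#\{\text{bad cores}\}+|U|+|A-N_{*}|\leq C\cD.
\end{equation}
Since $|\cR|\leq\epsilon$ on sets of area at most $1$, it suffices to bound $\sum_{z\ \mathrm{good}}(\cR(F_{z})-\cR(H))$. By \eqref{expand} and Lemma \ref{lemsym}, this sum is $2\Sigma_{1}+2\Sigma_{2}+O(\epsilon\cD)$, where
$$
\Sigma_{1}:=\sum_{z\ \mathrm{good}}\int(1_{V_{z}}-1_{H_{z}})\,v_{z},\qquad
\Sigma_{2}:=\sum_{z\ \mathrm{good}}\int(1_{F_{z}}-1_{V_{z}})\,v_{z}.
$$

\step{Step 2. Moving the vertices.}
By Lemmas \ref{lemvar} and \ref{lemsym},
$$
\Sigma_{1}=\mu\sum_{z\ \mathrm{good}}(|V_{z}|-1)+O(\epsilon\cD)=\mu\Big(A-N_{*}-\sum_{z\ \mathrm{bad}}|V_{z}|\Big)+O(\epsilon\cD).
$$
Since $|\mu|\leq\epsilon$ and $|V_{z}|\leq4\pi$, \eqref{bad} gives $|\Sigma_{1}|\leq C\epsilon\cD$.

\step{Step 3. Bending the sides.}
For almost every $x$, let $b(x)$ be the nearest site. If $x\notin U$, let $a(x)$ be the barycenter of the core containing $x$. We set $v_{z}:=0$ for bad $z$, and $v_{a(x)}:=0$ for $x\in U$. By periodicity,
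$$
\Sigma_{2}=\int_{\T}\big(v_{a(x)}(x)-v_{b(x)}(x)\big)\,dx.
$$
By \eqref{bad}, the points lying in $U$, in a bad core, or in the Voronoi cell of a bad site have total area at most $C\cD$. They contribute $O(\epsilon\cD)$. At the remaining points, $a=a(x)$ and $b=b(x)$ are both good. The integrand vanishes if $a=b$. Otherwise $x$ belongs to both $F_{a}\setminus V_{a}$ and $V_{b}\setminus F_{b}$, and Lemma \ref{lemmirror} applies. Therefore
$$
|\Sigma_{2}|\leq C\epsilon\Big(\cD+X+\sum_{z\ \mathrm{good}}\delta_{z}\,|F_{z}\sd V_{z}|\Big)\leq C\epsilon\cD,
$$
where the last step uses Lemma \ref{lemsym}.
\end{proof}

\section{Proof of the Main Theorem}\label{secmain}

\begin{theorem}\label{thmW}
There exist absolute constants $\epsilon_{0},c>0$ with the following property. If $W$ is $\epsilon_{0}$-quadratic, then every periodic partition of $\R^{2}$ with $|E_{i}|\leq1$ satisfies
$$
\sum_{i}\cF(E_{i})\geq A\cdot\cF(H)+c\sum_{i}|E_{i}|\,\alpha(E_{i})^{2}.
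$$
Moreover, $\sum_{i}\cF(E_{i})=A\cdot\cF(H)$ only for a honeycomb.
\end{theorem}
\begin{proof}
By \eqref{coresum} and Lemmas \ref{lemquad} and \ref{lemmain}, if $\epsilon_{0}$ is small then
$$
\sum_{i}\cF(E_{i})\geq A\big(M+\cR(H)\big)+(M-C\epsilon_{0})\cD\geq A\cdot\cF(H)+\frac{M}{2}\cD.
$$
If $E_{i}$ has a good core $F_{z}$, then $\alpha(E_{i})\leq(1-|F_{z}|)+|F_{z}\sd H_{z}|$. The other cells have $\alpha\leq2$, and their total area is at most $C\cD$ by \eqref{bad}. So Lemma \ref{lemsym} gives $\sum_{i}|E_{i}|\,\alpha(E_{i})^{2}\leq C\cD$.

If $\sum_{i}\cF(E_{i})=A\cdot\cF(H)$, then $\cD=0$. In this case $U$ is null, every site is good, and $F_{z}=V_{z}=H_{z}$ for all $z$. So the partition is a Voronoi tiling by copies of $H$, which is a honeycomb.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $W(x):=(K(0)-K(\lambda x))/(\kappa\lambda^{2})\geq0$. As $\lambda\to0$, $W(x)\to|x|^{2}/2$ uniformly for $|x|\leq40$. Choose $r>0$ such that $K(0)-K(x)\geq\kappa|x|^{2}/4$ for $|x|\leq r$. Then $W(x)\geq400$ for $40<|x|\leq r/\lambda$. Also, $\inf_{|x|\geq r/\lambda}W(x)\to\infty$ as $\lambda\to0$. So for small $\lambda$, $W$ is $\epsilon_{0}$-quadratic and $K(0)\geq100\kappa\lambda^{2}$. If $|E|\leq1$, then
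\begin{align*}
\Per_{K_{\lambda}}(E)-\big(\|K_{\lambda}\|_{1}-K(0)\big)|E|
&=K(0)|E|(1-|E|)+\kappa\lambda^{2}\int_{E}\int_{E}W(x-y)\,dy\,dx\\
&\geq\kappa\lambda^{2}\cF(E),
\end{align*}
with equality for $E=H$. Sum over the cells, use $\sum_{i}|E_{i}|=A$, and apply Theorem \ref{thmW}. This proves \eqref{stable} and the characterization of equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corplane}]
Those sets $E_{i}\cap\Omega_{r}$ that have positive area form a periodic partition for the lattice $2r\Z^{2}$. By Theorem \ref{thmmain},
$$
|\Omega_{r}|\Per_{K_{\lambda}}(H)\leq\sum_{i}\int_{E_{i}\cap\Omega_{r}}\int_{\R^{2}\setminus E_{i}}K_{\lambda}(x-y)\,dy\,dx+\Per_{K_{\lambda}}(\Omega_{r}).
$$
The last term is $o(|\Omega_{r}|)$ since $K_{\lambda}$ is integrable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corpower}]
If $p$ is close to $2$, then $|x|^{p}/2$ is $\epsilon_{0}$-quadratic. Apply Theorem \ref{thmW}.
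\end{proof}

\section{Lattice Tilings in Three Dimensions}\label{seckelvin}

We now prove Theorem \ref{thmkelvin}. In this section constants may depend on $K$, and $o(1)$ tends to $0$ as $\lambda\to0$, uniformly over minimizers. We use two published results.
\begin{itemize}
\item \cite[Theorem 1.2]{cfn}. Let $K\geq0$ be even and integrable, and suppose $\liminf_{z\to0}(K(z)-K(z+x))>0$ for all $x\neq0$. Then $\Per_{K}$ attains its minimum among all lattice tilings with a given cell volume.
\item \cite{bs}. Among lattices in $\R^{3}$ of a given covolume, the integral of $|x|^{2}$ over the Voronoi cell of the origin is minimized by the body-centered cubic lattice, and only by it.
\end{itemize}
The first result applies to $K_{\lambda}$. Define
$$
w(r):=\frac{k(0)-k(\lambda^{2}r)}{2|k'(0)|\lambda^{2}},\qquad\varphi(r):=w(r)-\frac r2.
$$
Minimizing $\Per_{K_{\lambda}}(E)$ at fixed volume is the same as minimizing $\int_{E}\int_{E}w(|x-y|^{2})$. As $\lambda\to0$, $\varphi\to0$ in $C^{2}$ on bounded intervals. Also,
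\begin{equation}\label{wsize}
c\min(r,\lambda^{-2})\leq w(r)\leq C\min(r,\lambda^{-2}).
\end{equation}

\begin{lemma}\label{lemclose}
Let $\lambda$ be small, and let $(G,E)$ be a minimizing lattice tiling. Define $u(x):=\frac1{32}\int_{E}w(|x-y|^{2})dy$. Then
\begin{equation}\label{EL}
u(x)\leq u(x-g)\qquad\text{for almost every $x\in E$ and all $g\in G$.}
\end{equation}
After an isometry, $E$ has barycenter $0$, $E\subseteq B(0,C)$, and $G=Q^{1/2}G_{0}$ for a positive definite matrix $Q$ with $\det Q=1$ and $Q=\mathrm{Id}+o(1)$.
\end{lemma}
\begin{proof}
Suppose \eqref{EL} fails. Then there are $g\neq0$, $\theta>0$ and sets $S\subseteq E$ of arbitrarily small positive measure on which $u(x-g)\leq u(x)-\theta$. Replacing $S$ by $S-g$ gives another tile. Since $w$ is bounded, $\frac1{32}\int_{E}\int_{E}w$ changes by at most $-2\theta|S|+O(|S|^{2})$. This contradicts minimality.

Comparing $E$ with $P$ gives $\int_{E}u\leq C$, so after a translation $u(0)\leq C$. By \eqref{wsize}, $u(x)\leq C(1+|x|^{2})$, and at least half of $E$ lies in a ball $B(0,r_{1})$ with $r_{1}\leq C$. The latter fact gives $u(x)\geq c\min((|x|-r_{1})^{2},\lambda^{-2})$ for $|x|>r_{1}$.

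For nonzero $g\in G$, the sets $(E\cap B(0,r_{1}))+jg$ with integers $0\leq j\leq1/|g|$ are disjoint subsets of $B(0,r_{1}+1)$. Hence $|g|\geq c$. By Mahler's compactness theorem \cite{mahler}, $G$ lies in a fixed compact family of lattices. So every coset of $G$ meets a fixed ball, and $u\leq C$ on that ball. By \eqref{EL}, $u\leq C$ almost everywhere on $E$. The lower bound for $u$ now shows that $E\subseteq B(0,C)$.

Translate the barycenter of $E$ to $0$, and let $V$ be the Voronoi cell of $G$ at the origin. Since $V$ contains a shortest point of every coset, and since $E$ is a bounded minimizer,
$$
\int_{V}|x|^{2}dx\leq\int_{E}|x|^{2}dx=\frac1{32}\int_{E}\int_{E}w(|x-y|^{2})\,dy\,dx+o(1)\leq\int_{P}|x|^{2}dx+o(1).
$$
By \cite{bs}, every limit of such lattices $G$ as $\lambda\to0$ is a rotation of $G_{0}$. The polar decomposition gives the last assertion.
\end{proof}

We now change coordinates by $Q^{-1/2}$, so that the lattice is always $G_{0}$. We keep the names $E$ and $u$, and we call the resulting pair $(Q,E)$ a \emph{normalized minimizer}. It minimizes $\int_{E}\int_{E}w(\langle Q(x-y),x-y\rangle)$ over all positive definite $Q$ of determinant $1$ and all tiles $E$ for $G_{0}$. Since the barycenter is $0$,
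$$
u(x)=\tfrac12\langle Qx,x\rangle+\psi(x)+\text{constant},\qquad\psi(x):=\frac1{32}\int_{E}\varphi(\langle Q(x-y),x-y\rangle)\,dy,
$$
and $\psi=o(1)$ in $C^{1}$ on bounded sets. Condition \eqref{EL} says that
\begin{equation}\label{Dg}
D_{g}(x):=u(x-g)-u(x)=\langle Qg,g/2-x\rangle+\psi(x-g)-\psi(x)\geq0\quad\text{on }E.
\end{equation}
Let $\Gamma$ consist of the fourteen vectors $\pm4e_{i}$ and $(\pm2,\pm2,\pm2)$. For nonzero $g\in G_{0}$, the set $P\cap(P+g)$ is nonempty exactly when $g/2\in P$, that is, when $g\in\Gamma$. It is then a facet $g/2+\Phi_{g}$ of $P$, where $\Phi_{g}\subseteq g^{\perp}$ is a square or a regular hexagon centered at $0$. Applying \eqref{Dg} for $g\in\Gamma$ shows that $E$ lies within distance $o(1)$ of $P$.

Let $\Theta(E):=\int_{E}xx^{T}dx$. Varying $Q$ subject to $\det Q=1$ gives a number $\nu$ such that
\begin{equation}\label{lagrange}
\Theta(E)+\Psi=\nu Q^{-1},\qquad\Psi:=\frac1{32}\int_{E}\int_{E}\varphi'(\langle Q(x-y),x-y\rangle)(x-y)(x-y)^{T}dy\,dx.
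\end{equation}
We use the Hilbert--Schmidt inner product and norm on matrices. The Appendix shows that, for every symmetric matrix $Y$,
\begin{equation}\label{numbers}
\Theta(P)=\frac{76}{3}\,\mathrm{Id},\qquad\sum_{g\in\Gamma}\frac1{|g|}\int_{\Phi_{g}}\langle Yg,y\rangle^{2}dy\leq20|Y|^{2}.
\end{equation}
In particular $\nu=76/3+o(1)$. The inequality $20<76/3$ makes the following feedback a contraction.

\begin{lemma}\label{lemunique}
If $\lambda$ is small, any two normalized minimizers $(Q,E)$ and $(Q',E')$ are equal.
\end{lemma}
\begin{proof}
Let $Y:=Q-Q'$ and $\eta:=|Y|+|E\sd E'|$. Primes denote the objects attached to $(Q',E')$. Since $\varphi=o(1)$ in $C^{2}$, we have $|\Psi-\Psi'|\leq o(1)\eta$, and $|\psi-\psi'|\leq o(1)\eta$ on bounded sets.

\step{Step 1. The lattice controls the cell.}
Let $S_{g}:=E\cap(E'+g)$. The sets $S_{g}$ partition $E$, and the sets $S_{g}-g$ partition $E'$. Let $g\neq0$. Then $S_{g}$ is null unless $g\in\Gamma$, in which case it lies within $o(1)$ of the facet $g/2+\Phi_{g}$. Write $x\in S_{g}$ as $x=g/2+y+\tau g/|g|$, with $y\perp g$ and $\tau=o(1)$. By \eqref{EL} for both minimizers, $D_{g}(x)\geq0\geq D_{g}'(x)$. So, with $t_{-}:=\max(-t,0)$,
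$$
0\leq D_{g}(x)\leq D_{g}(x)-D_{g}'(x)=\langle Yg,g/2-x\rangle+o(1)\eta\leq\langle Yg,y\rangle_{-}+o(1)\eta.
$$
Also $\partial_{\tau}D_{g}=-|g|+o(1)$. So for each fixed $y$, the set of such $\tau$ has length at most
\begin{equation}\label{length}
\langle Yg,y\rangle_{-}/|g|+o(1)\eta.
\end{equation}
Hence $|E\sd E'|=2\sum_{g\in\Gamma}|S_{g}|\leq C|Y|+o(1)\eta$, and therefore $\eta\leq C|Y|$.

\step{Step 2. The cell controls the lattice.}
Since $\langle Y(x-g),x-g\rangle-\langle Yx,x\rangle=2\langle Yg,g/2-x\rangle$, \eqref{length} gives
\begin{equation}\label{upper}
\begin{aligned}
\langle Y,\Theta(E')-\Theta(E)\rangle&=\sum_{g\in\Gamma}\int_{S_{g}}2\langle Yg,g/2-x\rangle\,dx\\
&\leq\sum_{g\in\Gamma}\frac{2}{|g|}\int_{\Phi_{g}}\big(\langle Yg,y\rangle_{-}\big)^{2}dy+o(1)|Y|^{2}\leq(20+o(1))|Y|^{2}.
\end{aligned}
\end{equation}
The last step uses $\Phi_{g}=-\Phi_{g}$ and \eqref{numbers}. On the other hand, \eqref{lagrange} implies $|\nu-\nu'|\leq C\eta$ and
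$$
\Theta(E')-\Theta(E)=\nu\,Q'^{-1}YQ^{-1}+(\nu'-\nu)Q'^{-1}+o(1)\eta.
$$
Since $\det Q=\det Q'$, we have $\langle Y,Q'^{-1}\rangle=O(|Y|^{2})=o(1)|Y|$. Therefore
$$
\langle Y,\Theta(E')-\Theta(E)\rangle=(76/3+o(1))|Y|^{2}.
$$
Comparing with \eqref{upper} gives $Y=0$, and then $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmkelvin}]
A minimizer exists, and it is unique up to isometries by Lemmas \ref{lemclose} and \ref{lemunique}. If $(Q,E)$ is a normalized minimizer and $\sigma$ is a symmetry of the cube, then $(\sigma Q\sigma^{T},\sigma E)$ is also a normalized minimizer. So $\sigma E=E$ and $\sigma Q\sigma^{T}=Q$ for all such $\sigma$. Thus $Q=\mathrm{Id}$, and the lattice is exactly $G_{0}$.

Almost every point near $P$ that is not in $E$ lies in $E+g$ for some $g\in\Gamma$, and $D_{g}\leq0$ there. So, near $P$, the cell $E$ is cut out by the fourteen inequalities $D_{g}\geq0$. By \eqref{Dg}, each surface $\{D_{g}=0\}$ is a graph over the plane $g/2+g^{\perp}$ with $C^{1}$ norm $o(1)$. The function $u$ has the symmetries of the cube. So for $g=4e_{1}$, $D_{g}$ vanishes on the plane $x_{1}=2$, and the corresponding face is flat. The same holds for the other five squares.

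Now let $g=(2,2,2)$ and $K(x)=e^{-|x|^{2}}$. By symmetry, $D_{g}$ vanishes on the line $(1+\tau,1-\tau,1)$, $\tau\in\R$, and on the lines obtained by permuting its coordinates. So if the corresponding face is flat, it lies in $g/2+g^{\perp}$, and then $E=P$. Suppose this happens along a sequence $\lambda\to0$. The point $x=(1/2,1/2,2)$ lies in $g/2+\Phi_{g}$, so the entire function
$$
\zeta\mapsto\int_{P}\big(e^{-\zeta|x-y|^{2}}-e^{-\zeta|x-g-y|^{2}}\big)\,dy
$$
has zeros $\zeta=\lambda^{2}$ accumulating at $0$. It therefore vanishes identically, and in particular $\int_{P}|x-y|^{8}dy=\int_{P}|x-g-y|^{8}dy$. But $|x|=|x-g|$, while the sums of the fourth powers of the coordinates of $x$ and $x-g$ are $129/8$ and $81/8$. This contradicts \eqref{eighth} in the Appendix.
\end{proof}

\section{Open Problems}\label{secopen}

We have not treated Conjecture \ref{NHC} for the heat kernel at times $t\leq t_{0}$. A proof for all $t>0$ would extend to every positive mixture of Gaussians, including the fractional kernels, and would recover the perimeter inequality of \cite{hales} as $t\to0$. Our argument cannot reach that range, since the constant in Lemma \ref{lemmain} must be beaten by $\epsilon$. We have made no attempt to optimize this constant.

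For kernels with a cusp, such as $e^{-|x|}$, the limiting problem for small cells is no longer quadratic. This leads to the following question, which Corollary \ref{corpower} answers for $p$ near $2$.

\begin{question}
Does the honeycomb minimize the average of $\int_{E}\int_{E}|x-y|^{p}$ among periodic partitions into cells of area $1$, for every $0<p\leq2$?
\end{question}

Finally, Theorem \ref{thmkelvin} is restricted to lattice tilings because \cite{bs} is. Letting $\lambda\to0$ in the same statement for all periodic partitions of $\R^{3}$ would show that the truncated octahedron has the least average second moment among partitions into equal volumes. We do not know whether this is true.

\section{Appendix: Moments of the Truncated Octahedron}

The body $P$ is the octahedron $\{\|y\|_{1}\leq3\}$ with six pyramids removed. The slice of one pyramid at $y_{1}=3-r$, $0\leq r\leq1$, is the square $|y_{2}|+|y_{3}|\leq r$. The integrals of $1$, $y_{2}^{2}$, $y_{2}^{4}$ and $y_{2}^{2}y_{3}^{2}$ over this square are $2r^{2}$, $r^{4}/3$, $2r^{6}/15$ and $r^{6}/45$. Therefore
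$$
\int_{P}|y|^{2}dy=\frac{486}{5}-6\int_{0}^{1}\Big(2r^{2}(3-r)^{2}+\frac{2r^{4}}{3}\Big)dr=\frac{486}{5}-\frac{106}{5}=76.
$$
By symmetry, this proves the first part of \eqref{numbers}.

For the second part, note that $\int_{\Phi_{g}}yy^{T}dy$ is a multiple of the orthogonal projection onto $g^{\perp}$. For $g=\pm4e_{i}$, the multiple is $1/3$ and $|g|=4$. So the six squares contribute $\frac{16}{3}\sum_{i<j}Y_{ij}^{2}$. For $g=2\xi$ with $\xi\in\{-1,1\}^{3}$, the facet is a regular hexagon of side $\sqrt2$, the multiple is $5\sqrt3/4$, and $|g|=2\sqrt3$. So the eight hexagons contribute
$$
\frac52\sum_{\xi\in\{-1,1\}^{3}}\Big(|Y\xi|^{2}-\frac13\langle Y\xi,\xi\rangle^{2}\Big)=20\Big(|Y|^{2}-\frac13(\tr Y)^{2}-\frac43\sum_{i<j}Y_{ij}^{2}\Big).
$$
The total is $20|Y|^{2}-\frac{20}{3}(\tr Y)^{2}-\frac{64}{3}\sum_{i<j}Y_{ij}^{2}\leq20|Y|^{2}$.

Finally, expand $|x-y|^{8}=(|x|^{2}+|y|^{2}-2\langle x,y\rangle)^{4}$ and integrate over $y\in P$. By the symmetries of $P$, only the term $16\langle x,y\rangle^{4}$ can produce a nonradial function of $x$. Its nonradial part is $16\sum_{i}x_{i}^{4}$ times
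$$
\int_{P}(y_{1}^{4}-3y_{1}^{2}y_{2}^{2})\,dy=\frac{1458}{35}-2\int_{0}^{1}\Big(2r^{2}(3-r)^{4}-2r^{4}(3-r)^{2}+\frac{r^{6}}{5}\Big)dr=\frac{48}{5}.
$$
So there is a polynomial $\Pi$ of one variable such that
\begin{equation}\label{eighth}
\int_{P}|x-y|^{8}dy=\Pi(|x|^{2})+\frac{768}{5}\sum_{i=1}^{3}x_{i}^{4}.
\end{equation}

\end{document}
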